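\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Jm}{\mathbf{J}}
\newcommand{\Lm}{\mathbf{L}}
\newcommand{\Um}{\mathbf{U}}
\newcommand{\Vm}{\mathbf{V}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rx}{\mathsf{R}}
\newcommand{\Tx}{\mathsf{T}}

\begin{document}

\title{Cellular Interference Alignment\\ by a Change of Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

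\begin{abstract}
In the uplink of a sectored hexagonal network with $M$ antennas per terminal, passing decoded messages between neighboring receivers makes interference alignment possible without symbol extensions. Ntranos, Maddah-Ali and Caire proved that one-shot linear beamforming then attains $M/2$ degrees of freedom (DoFs) per sector for even $M$ and $M/2-1/6$ for odd $M$, and that no such scheme does better up to a boundary term. We give a short, self-contained proof. The interfering links that survive cancellation form a forest, so suitable coordinates at the terminals turn all of them into identity matrices. Each user then transmits on its first coordinates, and each receiver reads its last ones. This treats all $M$ at once and determines every feasible allocation of streams. In the same coordinates, one further lemma yields both the extension to intra-cell interference and the topologically robust scheme.
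\end{abstract}

\section{Introduction}

Interference alignment \cite{mmk08,cj08} confines several unwanted signals to a common subspace at each receiver. When only the antenna dimensions are available, its reach depends on the connectivity of the network. In a fully connected network, the DoFs per user vanish as users are added \cite{ygjk,rll,bct}. With a bounded number of interferers per user, alignment can remain feasible at any network size \cite{gg11}.

Ntranos, Maddah-Ali and Caire \cite{nmc} found the optimal one-shot DoFs of a large sectored uplink in which receivers pass decoded messages to their neighbors. Their framework has since been applied to omni-directional cells \cite{omni}, to the downlink \cite{dual}, and to transmitters that know only the topology \cite{yc17}. The original proof is the only one we know of. For even $M$, it defines the beamformers by three coupled recursions and verifies alignment at each type of receiver. For odd $M$, a second construction adds streams on a specially constrained independent set and corrects the receive filters around it. The converse counts overlapping triangles.

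Here we reprove this result, together with the three further theorems of \cite{nmc}, using none of its lemmas. The argument is shorter in three places.
\begin{itemize}
\item \emph{Achievability:} We normalize the channels before choosing any signal dimensions. Alignment then amounts to the fact that a corner of the identity matrix is zero, and odd $M$ needs no separate construction.
\item \emph{Converse:} One tiling by disjoint triangles replaces the weighted sum over overlapping triangles and their enumeration.
\item \emph{Joint processing:} One rank argument covers every pattern of present and absent links, including the cells cut by the boundary.
\end{itemize}

Several ingredients have earlier sources. The recursions of \cite{nmc} carry a subspace along the very trees that we make explicit. Razaviyayn, Sanjabi and Luo \cite{rsl} had propagated one-dimensional subspaces along spanning trees in two-antenna networks, and chains of aligned subspaces are central to the three-user results of \cite{wgj,bct}. That invertible maps on the edges of a tree can be made into identities is folklore, often called gauge fixing. From \cite{nmc} itself we take the stream allocation, the observations used for joint processing, a variant of its ``curly-S'' decoding order, and the tiling, which appears there only for the compound network \cite[App.~F]{nmc}. Our contribution is to normalize the whole cellular network first and to derive all the achievability results from that normal form.

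Section~\ref{sec:model} fixes the model, and Section~\ref{sec:main} contains the entire proof of the main result. Sections~\ref{sec:intra} and~\ref{sec:robust} treat intra-cell interference and topological robustness. Theorems 1--5 are numbered as in \cite{nmc}.

\section{Problem Formulation}\label{sec:model}

\subsection{Cellular Model}

We use the model of \cite{nmc}. Each sector $u$ has one transmitter and one receiver, both with $M$ antennas. With $\mathcal N(u)$ denoting its interfering neighbors, receiver $u$ observes
\[
\yv_u=\Hm_{uu}\xv_u+\sum_{v\in\mathcal N(u)}\Hm_{uv}\xv_v+\zv_u,
\]
where $\zv_u$ is Gaussian noise and $\mathbb E\|\xv_v\|^2\le P$. The channel matrices are constant in time. Their entries are drawn independently from continuous distributions, and all results hold with probability one.

We use this randomness through one standard fact, which we call \emph{genericity}. A matrix that depends polynomially on the channel entries, and has full column rank for one choice of them, has full column rank almost surely, because one of its maximal minors is a nonzero polynomial. In particular, all $\Hm_{uv}$ are invertible.

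\subsection{Interference Graph}

Let $\omega=(-1+i\sqrt3)/2$ and let $r$ be a positive integer. The sectors are the lattice points
\[
\Vc=\big\{z=x+y\omega:\ x,y\in\mathbb Z,\ |\mathrm{Re}\,z|\le r,\ |\mathrm{Im}\,z|\le \sqrt3\,r/2\big\}.
\]
The \emph{class} of a point is $f(x+y\omega)=(x+y)\bmod 3$. The six neighbors $u\pm1$, $u\pm\omega$, $u\pm(1+\omega)$ of a point $u$ all differ from $u$ in class. Every pair of neighbors is a side of exactly one triangle
\[
\Delta(z)=\{z,\ z+\omega,\ z+1+\omega\}.
\]
The three offsets $0,\omega,1+\omega$ have distinct classes, so the triangles with a fixed value of $f(z)$ partition the lattice. Those with $f(z)=0$ are the \emph{cells}.

\begin{defn}[Interference Graphs]
The graph $\hat\Gc(\Vc,\hat\Ec)$ joins all neighboring sectors. Its subgraph $\Gc(\Vc,\Ec)$ keeps the out-of-cell edges, that is, the sides of the triangles $\Delta(z)$ with $f(z)\ne0$. \hfill$\lozenge$
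\end{defn}

\subsection{Network Interference Cancellation}

A decoding order $\pi$ is a strict partial order $\prec$ on $\Vc$. After decoding, a sector passes its message to its neighbors, which subtract the corresponding signal. Thus receiver $u$ is free of interference from every $v\prec u$.

\begin{defn}[The Order $\pi^*$]
The order $\pi^*$ scans the horizontal rows from top to bottom, and each row from left to right. The neighbors that come after $u$ are therefore $u+1$, $u-\omega$ and $u-1-\omega$. \hfill$\lozenge$
\end{defn}

\subsection{Problem Statement}

In a \emph{one-shot linear scheme}, user $v$ sends $\xv_v=\Vm_v\sv_v$, where $\Vm_v\in\mathbb C^{M\times d_v}$ has rank $d_v$. When its turn comes, each sector $u$ must \emph{recover} $\sv_u$: after cancellation, some linear function of its available observations must equal $\sv_u$ plus noise. The noise does not grow with $P$, so Gaussian codebooks give rate $d_u\log P-O(1)$, that is, $d_u$ DoFs.

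On $\Gc$, where sector $u$ has access only to $\yv_u$, this means that there are filters $\Um_u\in\mathbb C^{M\times d_u}$ with
\begin{align}
\Um_u^{\rm H}\Hm_{uv}\Vm_v&=0 &&\text{for all }(u,v)\in\Ec\text{ with }v\not\prec u,\label{eq:zf}\\
\operatorname{rank}\big(\Um_u^{\rm H}\Hm_{uu}\Vm_u\big)&=d_u &&\text{for all }u\in\Vc.\label{eq:rank}
\end{align}
The objective is the average $\frac1{|\Vc|}\sum_v d_v$. Throughout, we write
\[
d^*\triangleq\frac13\left\lfloor\frac{3M}2\right\rfloor=
\begin{cases}\frac M2,& M\text{ even},\\ \frac M2-\frac16,& M\text{ odd}.\end{cases}
\]

\section{Networks with No Intra-Cell Interference}\label{sec:main}

The main result of \cite{nmc} consists of the following two theorems. In both, message passing is the only form of cooperation.

\begin{thm}\label{thm1}
On $\Gc(\Vc,\Ec)$, some one-shot linear scheme with decoding order $\pi^*$ achieves at least $d^*$ average DoFs.
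\end{thm}

\begin{thm}\label{thm2}
On $\Gc(\Vc,\Ec)$, every one-shot linear scheme, with any decoding order, achieves at most $d^*+4M/\sqrt{|\Vc|}$ average DoFs.
\end{thm}

\subsection{Achievability}\label{sec:ach}

Split each sector $u$ into a receiver node $\Rx_u$ and a transmitter node $\Tx_u$. The \emph{link graph} is the undirected graph that joins $\Rx_u$ to $\Tx_v$ whenever $(u,v)\in\Ec$ and $v$ comes after $u$ in $\pi^*$. Its edges are exactly the links constrained by \eqref{eq:zf}.

\begin{lemma}\label{lem:forest}
The link graph is a forest.
\end{lemma}

\begin{IEEEproof}
Of the later neighbors $u+1$, $u-\omega$, $u-1-\omega$, the cell of $u$ contains the first two if $f(u)=1$, the third if $f(u)=2$, and none if $f(u)=0$. This leaves six kinds of links. With superscripts for classes and the offset $v-u$ written on each arrow, they are
\[
\Rx^{1}\xrightarrow{\,-1-\omega\,}\Tx^{2}\xleftarrow{\ -\omega\ }\Rx^{0}
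\;\overset{+1}{\underset{-1-\omega}{\rightrightarrows}}\;
\Tx^{1}\xleftarrow{\ -\omega\ }\Rx^{2}\xrightarrow{\ +1\ }\Tx^{0}.
\]
A node meets at most one link of each kind, whereas a node on a cycle meets two links of that cycle. Hence a cycle avoids the end types $\Rx^1$ and $\Tx^0$, and then also $\Tx^2$ and $\Rx^2$. Each of its nodes must therefore use both middle kinds. One of these leads strictly to the left, since $+1$ and $-1-\omega$ have real parts of opposite signs. This is impossible at a leftmost node of the cycle.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm1}]
We first attach invertible matrices $\Am_u$ to the receivers and $\Bm_v$ to the transmitters so that
\begin{equation}\label{eq:normal}
\Am_u\Hm_{uv}\Bm_v=\Id\qquad\text{on every edge of the link graph.}
\end{equation}
Root each tree, attach $\Id$ to the root, and move outward. Each new node is reached by exactly one edge, and \eqref{eq:normal} on that edge determines its matrix.

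Now let $\Vm_v$ be the \emph{first} $d_v$ columns of $\Bm_v$, and let $\Um_u^{\rm H}$ be the \emph{last} $d_u$ rows of $\Am_u$. The matrix in \eqref{eq:zf} is the lower-left $d_u\times d_v$ corner of $\Id$. It vanishes provided that
\begin{equation}\label{eq:pair}
d_u+d_v\le M\qquad\text{for all }(u,v)\in\Ec.
\end{equation}
The matrix in \eqref{eq:rank} is the lower-left $d_u\times d_u$ corner of $\Am_u\Hm_{uu}\Bm_u$. It is invertible when $\Hm_{uu}=\Am_u^{-1}\Jm\Bm_u^{-1}$, where $\Jm$ reverses the order of the coordinates. As $\Am_u$ and $\Bm_u$ do not depend on $\Hm_{uu}$, genericity gives \eqref{eq:rank}.

Finally, put $d_v=\lceil M/2\rceil$ on a largest class of $\Vc$ and $d_v=\lfloor M/2\rfloor$ on the other two. Neighbors have different classes, so \eqref{eq:pair} holds. The average is at least $\frac13(\lceil M/2\rceil+2\lfloor M/2\rfloor)=d^*$.
\end{IEEEproof}

For $M=2$, the scheme simply says that in the new coordinates everyone transmits on the first antenna and listens on the second.

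\subsection{Converse}

\begin{IEEEproof}[Proof of Theorem~\ref{thm2}]
Given an edge of $\Ec$, name its ends so that $v\not\prec u$. By \eqref{eq:zf}, the rank-$d_u$ matrix $\Um_u^{\rm H}$ annihilates the $d_v$-dimensional column space of $\Hm_{uv}\Vm_v$. Hence \eqref{eq:pair} is necessary.

Tile the lattice by the triangles $\Delta(z)$ with $f(z)=2$. For a tile contained in $\Vc$, adding \eqref{eq:pair} over its three sides shows that it carries at most $\lfloor3M/2\rfloor=3d^*$ streams. There are at most $|\Vc|/3$ such tiles. Any remaining sector lies in the top row, in the bottom row, or at an end of a row. Since $\Vc$ has $2r+1$ rows of $2r$ or $2r+1$ points, there are at most $8r\le4\sqrt{|\Vc|}$ of these sectors, each with at most $M$ streams. Thus $\sum_v d_v\le d^*|\Vc|+4M\sqrt{|\Vc|}$.
\end{IEEEproof}

\begin{remark}
The two proofs give more than the average. An allocation $(d_v)\in\{0,\dots,M\}^{\Vc}$ is feasible under $\pi^*$ if and only if it satisfies \eqref{eq:pair}, and no order permits any other allocation. So $\pi^*$ is exactly optimal for every network size and every weighted sum of DoFs. \hfill$\lozenge$
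\end{remark}

\section{Networks with Intra-Cell Interference}\label{sec:intra}

We now pass to $\hat\Gc$. As in \cite{nmc}, the three sectors of a cell may process their observations jointly.

\begin{thm}\label{thm3}
On $\hat\Gc(\Vc,\hat\Ec)$, some one-shot linear scheme with decoding order $\pi^*$ and joint processing within cells achieves at least $d^*$ average DoFs.
\end{thm}

\subsection{Achievability}

Keep all the matrices and the allocation from the proof of Theorem~\ref{thm1}. Lattice points outside $\Vc$ are silent, and we give them $d_v=0$. Write a cell as $\{a,b,c\}$ with
\[
f(c)=0,\qquad a=c+\omega,\qquad b=c+1+\omega,
\]
and put
\[
e=c-1,\qquad \Kc(a)=\{a-1,\ a+\omega,\ a+1+\omega,\ a+2+\omega\}.
\]
The set $\Kc(a)$ consists of the earlier out-of-cell neighbors of $a$ and of $b$ under $\pi^*$. The point $e$ is the only earlier out-of-cell neighbor of $c$, and the only later one of $a$.

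The next lemma allows links to be absent, which will be needed in Section~\ref{sec:robust}. The beamformers do not change when a link is removed.

\begin{lemma}\label{lem:cell}
Let any set of interfering links be absent, and suppose that a cell has cancelled the signals from $\Kc(a)$.
\begin{enumerate}
\item[(i)] If it has also cancelled $e$, or if $e\notin\Vc$, it can recover $\sv_a,\sv_b,\sv_c$.
\item[(ii)] It can always recover $\sv_a$. If $a,e\in\Vc$ and the link from $e$ to $a$ is present, it can also recover $\sv_b,\sv_c$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:cell}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm3}]
Viewed on the whole lattice, $\pi^*$ satisfies $\Kc(a)\prec a\prec b\prec c$ and $e\prec c$. So $a$ decodes in its turn by (ii), and $c$ by (i). Now let $b\in\Vc$. If $e\notin\Vc$, then $b$ decodes by (i). If $e\in\Vc$, then also $a\in\Vc$, because $a$ is in the row of $b$ and $\mathrm{Re}\,e<\mathrm{Re}\,a<\mathrm{Re}\,b$. All links are present here, so $b$ decodes by (ii).
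\end{IEEEproof}

\section{Topological Robustness}\label{sec:robust}

\subsection{The Compound Cellular Network}

A \emph{state} of $\hat\Gc$ replaces each interfering channel $\Hm_{uv}$ by $\alpha_{uv}\Hm_{uv}$, with $\alpha_{uv}\in\{0,1\}$ chosen separately for the two directions of each edge. The receivers know the state. The precoders may depend on the matrices $\Hm_{uv}$, but not on the state. The \emph{compound DoFs} of a scheme are its average DoFs in the worst state.

\begin{thm}\label{thm4}
Some one-shot linear scheme with network interference cancellation and joint processing within cells achieves at least $d^*$ compound DoFs.
\end{thm}

\begin{thm}\label{thm5}
Every such scheme achieves at most $d^*+4M/\sqrt{|\Vc|}$ compound DoFs.
\end{thm}

Theorem~\ref{thm5} reduces to the count already made for Theorem~\ref{thm2}; see Appendix~\ref{app:conv}.

\subsection{Topologically Robust Achievability}

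The proof of Theorem~\ref{thm3} needed an interfering link to be present only because $b$ preceded $e$. We avoid this with a sequential variant of the curly-S order of \cite{nmc}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm4}]
Let $g(x+y\omega)=x-2y$, so that $g\equiv f\pmod 3$. Order the lattice by increasing $g$. Break ties from right to left in class $1$, and from left to right in the other classes.

The first three points of $\Kc(a)$ have smaller $g$ than $a$. The fourth has the same $g$ and lies to the right of $a$, which has class $1$. Hence $\Kc(a)\prec a$. Next, $g(c)=g(b)+1=g(a)+2$ gives $a\prec b\prec c$. Finally, $e=b-2-\omega$ has the same $g$ as $b$ and lies to the left of $b$, which has class $2$. Hence $e\prec b$.

In every state, $a$ therefore decodes by Lemma~\ref{lem:cell}(ii), and $b$ and $c$ decode by Lemma~\ref{lem:cell}(i).
\end{IEEEproof}

\section{Conclusions}

Once decoded messages have been passed, the out-of-cell links that remain in the sectored uplink contain no cycle. Their channel matrices can then be absorbed into the coordinates of the terminals, and the only obstruction to one-shot alignment on $\Gc$ is that two neighbors must share $M$ dimensions. The same coordinates serve when the sectors of a cell interfere and when links are missing.

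\appendices

\section{Proof of Lemma~\ref{lem:cell}}\label{app:cell}

We omit the noise. Let $\yv_v$ denote the observation after cancellation, and let $\hat\yv_v=\Um_v^{\rm H}\yv_v$, an empty vector if $d_v=0$. Each filter removes the out-of-cell neighbors that are later under $\pi^*$, whether or not their links are present. Hence
\begin{equation}\label{eq:support}
\begin{aligned}
\hat\yv_a,\ \hat\yv_b&\quad\text{involve only }\sv_a,\sv_b,\sv_c,\\
\yv_a,\ \hat\yv_c&\quad\text{involve only }\sv_a,\sv_b,\sv_c,\sv_e.
\end{aligned}
\end{equation}

Condition on the out-of-cell channel matrices, which fixes all $\Am_u$ and $\Bm_v$. For sectors $u,v$ of the cell, the matrices $\Gm_{uv}=\Am_u\Hm_{uv}\Bm_v$ can still take arbitrary values. By genericity, it suffices to select some observations and find one choice of these matrices for which they determine all the symbols they can involve. There are finitely many cells and sets of absent links, so the conclusion then holds for all of them simultaneously. Our basic choice is $\Gm_{vv}=\Jm$ and $\Gm_{uv}=0$ for $u\ne v$.

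(i) Select $\hat\yv_a,\hat\yv_b,\hat\yv_c$, which now involve only $\sv_a,\sv_b,\sv_c$. Under the basic choice, each $\hat\yv_v$ is $\sv_v$ in reverse order.

(ii) We may assume $a\in\Vc$. Let $w$ be the last sector in the list $(a,b,c,e)$ that has a link to receiver $a$. If $w=a$, select $\hat\yv_a$ alone and argue as in (i). Otherwise, select $\yv_a$ together with $\hat\yv_v$ for every $v$ strictly between $a$ and $w$ in the list. By \eqref{eq:support} and the definition of $w$, no symbol beyond $\sv_w$ occurs in these observations.

Use the basic choice, except that $\Gm_{aw}=\Id$. (For $w=e$, this equality already holds by \eqref{eq:normal}.) Then
\[
\Am_a\yv_a=\begin{bmatrix}\sv_w\\ \mathbf 0\end{bmatrix}+\Jm\begin{bmatrix}\sv_a\\ \mathbf 0\end{bmatrix}.
\]
Since $a$ and $w$ have different classes, $d_a+d_w\le M$. The two terms thus occupy disjoint coordinates, which determines $\sv_a$ and $\sv_w$. Each selected $\hat\yv_v$ is $\sv_v$ in reverse order, plus possibly a term in $\sv_e$. That term can occur only when $w=e$, in which case it is already known. So all symbols from $\sv_a$ to $\sv_w$ are determined. When $w=e$, these include $\sv_b$ and $\sv_c$. \hfill$\blacksquare$

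\section{Proof of Theorem~\ref{thm5}}\label{app:conv}

Take the state that keeps only the links within the tiles $\Delta(z)$ with $f(z)=2$. Let $u,v$ be distinct sectors of one tile, named so that $v\not\prec u$. The other sectors in the cell of $u$ lie in other tiles, so they hear neither $u$ nor $v$. If $\Lm$ is the block acting on $\yv_u$ of the linear map that recovers $\sv_u$, it follows that
\[
\Lm\Hm_{uu}\Vm_u=\Id,\qquad \Lm\Hm_{uv}\Vm_v=0.
\]
Thus $\Lm$ has rank $d_u$ and annihilates a space of dimension $d_v$, so $d_u+d_v\le M$. The count in the proof of Theorem~\ref{thm2} used this inequality only within these tiles, and it gives the same bound here. \hfill$\blacksquare$

\end{document}
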